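\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Wsm}{W^{\mathrm{sm}}}
\newcommand{\aC}{\mathfrak{a}^*_{\CC}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\re}{\operatorname{Re}}

\title[Schubert Eisenstein series and smoothness]{Schubert Eisenstein series and smoothness of Schubert varieties}
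\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11F70; Secondary 11M41, 14M15}
\keywords{Schubert Eisenstein series, meromorphic continuation, smooth Schubert varieties}

\begin{document}

\begin{abstract}
Bump and Choie conjectured that the part of an Eisenstein series indexed by a Schubert variety continues meromorphically in all of its parameters. Choie and Getz obtained a continuation in one parameter, the others being large. Over any number field we prove the continuation in all parameters, with the expected functional equations, for every smooth Schubert variety of a simply laced split group. In the other types we prove it when the Schubert variety is smooth for the dual group as well. For $\GL_n$ we also prove the converse. Thus the Schubert Eisenstein series attached to a permutation $w$ continues meromorphically if and only if $w$ avoids the patterns $3412$ and $4231$.
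\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we determine which Schubert Eisenstein series on $\GL_n$ continue meromorphically in all parameters. They are exactly those whose Schubert variety is smooth (see Theorem \ref{thm:GLn}). The positive half of this statement extends to other split groups (see Theorem \ref{thm:main}). We first describe the series and what was known about them, and then state the two theorems.

\subsection{Schubert Eisenstein series}\label{ssec:def}
Let $F$ be a number field with adele ring $\A$. Let $G$ be a split connected reductive $F$-group with simply connected derived group, for example $\GL_n$. Fix a Borel subgroup $B=TU$, with simple roots $\Delta$, Weyl group $W$ and half sum of positive roots $\rho$. Let $K\leq G(\A)$ be the standard maximal compact subgroup, let $\mathfrak{a}=X_*(T)\otimes\RR$, and let $H:G(\A)\to\mathfrak{a}$ be the Iwasawa projection. We write $A_T\leq T(F_\infty)$ for the usual subgroup that $H$ maps isomorphically onto $\mathfrak{a}$.

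For a character $\chi$ of $A_TT(F)\backslash T(\A)$, let $I(\chi)$ be the space of smooth right $K$-finite functions $f$ on $G(\A)$ such that $f(tug)=\chi(t)f(g)$ for $(t,u)\in T(\A)\times U(\A)$. For $\lambda\in\aC$ put
$$
f_\lambda(g):=e^{\langle\lambda+\rho,H(g)\rangle}f(g).
$$
For $w\in W$ let $Y_w:=\overline{BwB}$ and let $X_w:=B\backslash Y_w$ be the Schubert variety. The \textbf{Schubert Eisenstein series} is
\begin{equation}\label{SE}
E_w(g,f_\lambda):=\sum_{\gamma\in B(F)\backslash Y_w(F)}f_\lambda(\gamma g).
\end{equation}
It converges absolutely when $\re\langle\lambda,\alpha^\vee\rangle>1$ for all $\alpha\in\Delta$, and it is left $B(F)$-invariant.

As is usual for Eisenstein series, a \textbf{meromorphic continuation} means a continuation to all of $\aC$ as a family of functions of $g$. Thus near each point of $\aC$ there should be a nonzero holomorphic function $d$ such that $d(\lambda)E_w(g,f_\lambda)$ is continuous in $(\lambda,g)$ and holomorphic in $\lambda$. No growth condition is included.

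Bump and Choie \cite{BC} introduced these series. They proved the continuation for $\GL_3$ over $\QQ$, conjectured it in general, and asked which functional equations of the full Eisenstein series survive. The closest general result is due to Choie and Getz \cite[Theorem 1.1]{CG}. Using a Poisson summation formula, they continue the series in one coordinate of $\lambda$, the others having large real part, and they obtain one functional equation. Over number fields their theorem assumes a conjecture on poles of degenerate Eisenstein series, which Hsu \cite{Hsu} has verified for classical groups and $G_2$. The series \eqref{SE} is also a height zeta function of $X_w$ in the sense of \cite{FMT}. Hirzebruch surfaces are studied from that point of view in \cite{Mar}.

\subsection{Continuation in all parameters}
The Langlands dual group $\widehat{G}$ has the same Weyl group as $G$. Let $\Wsm$ be the set of $w\in W$ whose Schubert varieties for $G$ and for $\widehat{G}$ are both smooth. If $G$ is simply laced, then $w\in\Wsm$ just means that $X_w$ is smooth.

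Let $D(w):=\{\alpha\in\Delta:s_\alpha w<w\}$, and let $W_{D(w)}$ be the group generated by the corresponding reflections. It is the Weyl group of a Levi factor of the stabilizer of $Y_w$ under left multiplication. We write $M(\sigma,\lambda):I(\chi)\to I(\sigma\chi)$ for the standard intertwining operator and $\zeta^*(s)=\zeta^*(1-s)$ for the completed zeta function of $F$.

\begin{thm}\label{thm:main}
Let $w\in\Wsm$ and $f\in I(\chi)$.
\begin{enumerate}
\item The series $E_w(g,f_\lambda)$ has a meromorphic continuation to $\aC$, of moderate growth in $g$. Its singularities lie on a locally finite union of root hyperplanes $\langle\lambda,\gamma^\vee\rangle=c$.
\item For every $\sigma\in W_{D(w)}$ one has
$$
E_w(g,f_\lambda)=E_w\big(g,(M(\sigma,\lambda)f)_{\sigma\lambda}\big).
$$
\item Let $\theta(s):=s(s^2-1)\zeta^*(s+1)$. For $\chi=1$ and $f=1$ the function
$$
E_w(g,1_\lambda)\prod_{\gamma>0}\theta(\langle\lambda,\gamma^\vee\rangle)
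$$
is entire in $\lambda$.
\end{enumerate}
\end{thm}

The degenerate series considered in \cite{CG} are obtained by taking residues.

\begin{cor}\label{cor:deg}
Let $P\geq B$ be a parabolic subgroup, and let $X\subseteq P\backslash G$ be a Schubert variety whose preimage in $B\backslash G$ is $X_w$ with $w\in\Wsm$. Let $\Phi^{\chi_s}$ be a standard $K$-finite section of a representation induced from a character $\chi_s$ of $P^{\mathrm{ab}}(F)\backslash P^{\mathrm{ab}}(\A)$. Then
$$
\sum_{x\in X(F)}\Phi^{\chi_s}(xg)
$$
continues meromorphically to all $s\in X^*(P)\otimes\CC$.
\end{cor}

\subsection{The converse for $\GL_n$}
For general linear groups Theorem \ref{thm:main} covers every case in which the conjecture is true.

\begin{thm}\label{thm:GLn}
Let $G=\GL_n$, let $w\in W=S_n$, and let $f\in I(\chi)$ be nonzero. The following are equivalent:
\begin{enumerate}
\item $E_w(g,f_\lambda)$ has a meromorphic continuation to $\CC^n$;
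\item $X_w$ is smooth;
\item $w$ avoids the patterns $3412$ and $4231$.
\end{enumerate}
\end{thm}

\noindent The equivalence of (2) and (3) is the theorem of Lakshmibai and Sandhya \cite{LS}.

\begin{rem}
We do not prove a converse for other groups, or for the degenerate series of Corollary \ref{cor:deg}. Unlike \cite{CG}, we do not treat function fields or sections that are not $K$-finite. For an arbitrary $w$, Proposition \ref{prop:partial} gives an unconditional continuation to a proper subdomain of $\aC$ on which all the functional equations in Theorem \ref{thm:main}(2) hold.
\end{rem}

\subsection{Outline}
In \S\ref{sec:prelim} we collect the geometric and analytic tools. The geometric input is the fibre bundle structure of smooth Schubert varieties. It is due to Ryan \cite{Ryan} in type $A$, and in general to Richmond and Slofstra \cite{RS}, who build on work of Billey and Postnikov \cite{BP}.

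In \S\ref{sec:Fourier} we expand $E_w$ along a unipotent radical adapted to the fibration. Each nonconstant Fourier coefficient turns out to be a Fourier coefficient of a translate of $E_{w'}$ for a smaller $w'\in\Wsm$. Fourier expansions were already used for $\GL_3$ in \cite{BC}, and ours is in the spirit of the expansion of Piatetski-Shapiro and Shalika \cite{Sh}. Theorem \ref{thm:main} follows by induction in \S\ref{sec:proof}.

The converse rests on Eulerian Fourier coefficients of $E_w$. In \S\ref{sec:local} we show that for singular $X_w$ one such coefficient has unramified Euler factors that fail to be invertible at points where the local principal series is irreducible. The computation is an unramified form of root exchange \cite[\S 7.1]{GRS}. The minimal configurations that occur are familiar from the study of singular loci, as in \cite{Cor}. In \S\ref{sec:converse} we show that these points accumulate as the place varies, a mechanism that goes back to Estermann \cite{Est}. A different relation between smoothness and $p$-adic integrals was conjectured by Bump and Nakasuji \cite{BN} and proved in \cite{AMSS}.

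\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
For $I\subseteq\Delta$ let $P_I=M_IN_I$ be the standard parabolic subgroup whose Levi factor has simple roots $I$, and let $G_I:=M_I^{\mathrm{der}}$. Let $W_I$ be the Weyl group of $M_I$, let $w_I$ be its longest element, and let $W^I:=\{v\in W:vI>0\}$. Elements of $W_I$ are represented in $G_I(F)$. We fix fundamental weights $\omega_\alpha\in X^*(T)$.

Put $U_w:=U\cap w^{-1}\overline{U}w$, where $\overline{U}$ is opposite to $U$. Then $wU_w(F)$ is a set of representatives for $B(F)\backslash BwB(F)$. For a unipotent group $N$ we give $[N]:=N(F)\backslash N(\A)$ volume $1$ and write $\phi_N(g):=\int_{[N]}\phi(ng)\,dn$. We fix a nontrivial character $\psi$ of $F\backslash\A$. Right translation is denoted by $R$.

If $w\in W_I$, then \eqref{SE} converges as soon as $\re\langle\lambda,\alpha^\vee\rangle>1$ for $\alpha\in I$, and it is left $N_I(\A)$-invariant.

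\subsection{Smooth Schubert varieties}

\begin{prop}\label{prop:RS}
Let $1\neq w\in\Wsm$. There are a connected set $J\subseteq\Delta$, a root $\alpha\in J$ and an element $u\in W_{\Delta-\{\alpha\}}$ such that
$$
Y_uP_{J-\{\alpha\}}=Y_u\quad\text{and}\quad Y_uP_J=Y_w.
$$
For each $J'\subsetneq J$ one has $Y_uP_{J'}=Y_{w(J')}$ with $w(J')\in\Wsm$ and $w(J')<w$.
\end{prop}

\begin{proof}
If $w$ is a simple reflection, take $u=1$. Otherwise we apply \cite[Theorems 3.3 and 3.6, Proposition 4.2]{RS}, with left and right interchanged. They provide $\alpha\in\Delta$ and a factorization $w=uv$, with $u\in W_{\Delta-\{\alpha\}}$ and $v\neq1$ minimal in $W_{\Delta-\{\alpha\}}v$, having two properties.
\begin{itemize}
\item If $J$ is the support of $v$, then $us_\beta<u$ for all $\beta\in J-\{\alpha\}$.
\item $X_w$ is a locally trivial fibration, with fibre $X_u$, over the Schubert variety of $v$ in $P_{\Delta-\{\alpha\}}\backslash G$.
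\end{itemize}
By the same references the second property is equivalent to the first, so it also holds for $\widehat{G}$. Hence $u\in\Wsm$, and the Schubert variety of $v$ is smooth for both groups. The set $J$ is connected and contains $\alpha$, because $\alpha$ is the only left descent of $v$.

The elements $v$ that have a smooth Schubert variety but do not represent the longest coset in $W_{J-\{\alpha\}}\backslash W_J$ are listed in \cite[Theorem 3.8]{RS}. They occur only in types $B$, $C$, $F_4$ and $G_2$, and the same table shows that each is singular for the dual root system. So $v$ represents the longest coset, and $Y_w=Y_uP_J$.

For $J'\subseteq J$ the set $B\backslash Y_uP_{J'}$ is a Schubert variety. It fibres $P_{J'}$-equivariantly over $P_{J'-\{\alpha\}}\backslash P_{J'}$ with fibre $X_u$. Thus it is smooth, and likewise for $\widehat{G}$. Since $J$ is connected, the base has smaller dimension when $J'\neq J$.
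\end{proof}

\begin{lem}\label{lem:fixed}
Let $w\in\Wsm$, $I\subseteq\Delta$ and $v\in W^I$ with $v\leq w$. There is an element $w_v\in W_I\cap\Wsm$ such that
$$
\{x\in W_I:vx\leq w\}=\{x\in W:x\leq w_v\}.
$$
\end{lem}

\begin{proof}
The variety $B\backslash BvM_I\cong(B\cap M_I)\backslash M_I$ is a connected component of the fixed locus of the connected center of $M_I$ in $B\backslash G$. The fixed locus of a torus in a smooth variety is smooth, so this component meets $X_w$ in a smooth closed subvariety. That subvariety is the union of the cells indexed by the left hand side. Each of its irreducible components is a Schubert variety, and so contains the base point. By smoothness there is only one component. The same argument applies to $\widehat{G}$.
\end{proof}

\subsection{Moderate families}
Let $\|\cdot\|$ be a height on $G(\A)$ as in \cite[I.2.2]{MW}, scaled so that $\|g\|\geq1$. There are compact sets $\Omega_U\subset U(\A)$ and $\Omega\subset G(\A)$ such that $G(\A)=B(F)\mathfrak{S}$, where $\mathfrak{S}:=\Omega_UA_T\Omega$. One has
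\begin{equation}\label{heights}
|H(g)|\ll1+\log\|g\|\ \text{ on }G(\A),\qquad \log\|g\|\ll1+|H(g)|\ \text{ on }\mathfrak{S}.
\end{equation}

A family $\phi_\lambda$ of functions on $B(F)\backslash G(\A)$ is \textbf{moderate} near $\lambda_0$ if, for $\lambda$ in a neighborhood of $\lambda_0$, it is continuous in $(\lambda,g)$, holomorphic in $\lambda$, and bounded by $Ce^{a|H(g)|}$ for some constants $C$ and $a$. We call $w\in W$ \textbf{tame} if, for all $\chi$ and $f$, the series $E_w(\cdot,f_\lambda)$ has a meromorphic continuation that becomes moderate near any given point after multiplication by finitely many factors $\langle\lambda,\gamma^\vee\rangle-c$. The precise meaning of Theorem \ref{thm:main}(1) is that every element of $\Wsm$ is tame.

The series $E_{w_I}$ is an ordinary Eisenstein series on $M_I$. The following is therefore a case of \cite[Theorem 2.3]{BL}; see also \cite[\S IV.1]{MW}.

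\begin{thm}[Langlands]\label{thm:Langlands}
The operators $M(\sigma,\lambda)$ are meromorphic, with singularities along root hyperplanes. Each $w_I$ is tame, and
$E_{w_I}(g,f_\lambda)=E_{w_I}(g,(M(\sigma,\lambda)f)_{\sigma\lambda})$ for $\sigma\in W_I$. \qed
\end{thm}

Below, $\mathcal{I}$ denotes a sum of finitely many $K$-isotypic subspaces of $I(\chi)$. It is finite dimensional. For a bi-$K$-finite $h\in C_c^\infty(G(\A))$ we define an operator $R_\lambda(h)$ on $I(\chi)$ by $R(h)f_\lambda=(R_\lambda(h)f)_\lambda$. It is holomorphic in $\lambda$, and
\begin{equation}\label{Hecke}
R(h)E_w(\cdot,f_\lambda)=E_w(\cdot,(R_\lambda(h)f)_\lambda).
\end{equation}

\begin{lem}\label{lem:deriv}
Assume that $d(\lambda)E_w(\cdot,f_\lambda)$ is moderate near $\lambda_0$ for all $f\in\mathcal{I}$. Then these functions are smooth. Moreover there are a neighborhood of $\lambda_0$ and a constant $a$ such that, on this neighborhood,
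$$
|d(\lambda)R(X)E_w(g,f_\lambda)|\ll_{X,f}e^{a|H(g)|}
$$
for every $X$ in the enveloping algebra of $G(F_\infty)$.
\end{lem}

\begin{proof}
Using an approximate identity, choose $h$ such that $R_\lambda(h)$ preserves $\mathcal{I}$ and is invertible on $\mathcal{I}$ at $\lambda_0$. By \eqref{Hecke},
$$
R(X)E_w(\cdot,f_\lambda)=R(X*h)E_w(\cdot,(R_\lambda(h)^{-1}f)_\lambda).
$$
Finally, $H(gx)-H(g)$ is bounded for $x$ in the support of $h$.
\end{proof}

\subsection{Constant terms and products}

\begin{lem}\label{lem:CT}
For $w\in\Wsm$ and $I\subseteq\Delta$ one has, in the range of convergence,
$$
E_w(\cdot,f_\lambda)_{N_I}=\sum_{v\in W^I,\ v\leq w}E_{w_v}\big(\cdot,(M(v^{-1},\lambda)f)_{v^{-1}\lambda}\big).
$$
\end{lem}

\begin{proof}
For $v\in W^I$ and $x\in W_I$ the cell of $vx$ is represented by $vU_v(F)xU_x(F)$. Here $U_v\leq N_I$ and $xU_x(F)\subset M_I(F)$. Unfolding gives
$$
\int_{[N_I]}\sum_{\delta\in U_v(F)}f_\lambda(v\delta ng)\,dn=\int_{U_v(\A)}f_\lambda(vng)\,dn=(M(v^{-1},\lambda)f)_{v^{-1}\lambda}(g).
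$$
The constant term commutes with left translation by $M_I(F)$. Now sum over $xU_x(F)$ and apply Lemma \ref{lem:fixed}.
\end{proof}

For $J\subseteq\Delta$ let $J^\perp$ be the set of simple roots orthogonal to every element of $J$. The groups $G_J$ and $G_{J^\perp}$ commute.

\begin{lem}\label{lem:prod}
Let $x\in W_{J^\perp}$. Every $f\in I(\chi)$ is a finite sum of products $f'f''$, where $f'\in I(\chi')$ is left $G_{J^\perp}(\A)$-invariant, $f''\in I(\chi'')$ is left $G_J(\A)$-invariant, and $\chi=\chi'\chi''$. For such a product
\begin{equation}\label{product}
E_{w_Jx}(g,(f'f'')_\lambda)=e^{-\langle\lambda+\rho,H(g)\rangle}E_{w_J}(g,f'_\lambda)E_x(g,f''_\lambda).
\end{equation}
In particular, if $x$ is tame then so is $w_Jx$.
\end{lem}

\begin{proof}
Take $\chi':=\prod_{\beta\in J}\chi\circ\beta^\vee\circ\omega_\beta$. Then $\chi'$ extends to a character of $P_{J^\perp}(\A)$ and $\chi''$ extends to one of $P_J(\A)$. The span of the products $f'f''$ is nonzero and $K$-stable. It is stable under multiplication by the $K$-finite functions on $P_J(\A)\backslash G(\A)$ and on $P_{J^\perp}(\A)\backslash G(\A)$. These functions separate the points of $B(\A)\backslash G(\A)$, since $P_J\cap P_{J^\perp}=B$. By the Stone--Weierstrass theorem the span is dense in $I(\chi)$, and by admissibility it equals $I(\chi)$.

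The points of $X_{w_Jx}(F)=X_{w_J}(F)\times X_x(F)$ are represented by products $\gamma'\gamma''$ with $\gamma'\in G_J(F)$ and $\gamma''\in G_{J^\perp}(F)$. Pairing with the fundamental weights shows that
$$
H(\gamma'\gamma''g)=H(\gamma'g)+H(\gamma''g)-H(g).
$$
This gives \eqref{product}.
\end{proof}

\section{The Fourier expansion of $E_w$}\label{sec:Fourier}

In this section we fix $w,J,\alpha$ and $u$ as in Proposition \ref{prop:RS}. Put
$$
P:=P_{\Delta-\{\alpha\}},\qquad L:=M_J,\qquad N:=N_{J\cup J^\perp},
$$
and let $N_P$ be the unipotent radical of $P$. A composition series of $\operatorname{Lie}N$ as a $P_J$-module gives normal subgroups
$$
N=N^0>N^1>\dots>N^r=1
$$
of $P_J$. The group $N_J\geq N$ acts trivially on the composition factors. Hence each $V_i:=N^i/N^{i+1}$ is a vector group and an irreducible representation of $L$.

For $\xi\in V_i^*(F)$ and a continuous function $\phi$ on $N^i(F)\backslash G(\A)$ put
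$$
\phi_\xi(g):=\int_{[N^i]}\phi(ng)\overline{\psi(\xi(n))}\,dn.
$$
For $x\in L(F)$, the $\xi$-coefficient of $g\mapsto\phi(xg)$ is $\phi_{x\xi}(xg)$.

\subsection{The points that contribute to a coefficient}
Fix $i$ and write $V=V_i$. For $0\neq\xi\in V^*(F)$ let
$$
\Sigma_\xi:=\{x\in L(F):x\xi\text{ vanishes on the image of }N^i\cap N_P\}.
$$
Let $|\xi|$ be a Euclidean norm on $V^*(F_\infty)$. A lattice in $V^*(F)$ means a finitely generated $\OO_F$-submodule.

\begin{lem}\label{lem:face}
If $\Sigma_\xi\neq\emptyset$, then there are $J_\xi\subsetneq J$ and $\gamma_\xi\in L(F)$ such that
$$
\Sigma_\xi\subseteq(P\cap L)(F)\,(P_{J_\xi}\cap L)(F)\,\gamma_\xi.
$$
The $\gamma_\xi$ can be chosen so that $\|\gamma_\xi\|$ is bounded by a polynomial in $|\xi|$ on every lattice.
\end{lem}

\begin{proof}
We begin over $\overline{F}$. For a cocharacter $\nu$ of $L$ let $\cF_\nu\subseteq V^*$ be the eigenspace of largest weight. We call such subspaces \emph{faces}. The face $\cF_\nu$ is stable under the parabolic subgroup defined by $\nu$, so it does not change if $\nu$ is conjugated within that subgroup. Two parabolic subgroups share a maximal torus. Hence any two faces can be written as $\cF_\nu$ and $\cF_{\nu'}$ with $\nu$ and $\nu'$ in one torus, and their intersection is then either $0$ or $\cF_{\nu+\nu'}$. It follows that every $\xi\neq0$ lies in a smallest face $\cF(\xi)$.

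Every face is conjugate to one of the finitely many \emph{standard} faces $\cF_\nu$, where $\nu\in X_*(T)$ is dominant for $L$. Let $\cF$ be a standard face. Its stabilizer is $P_{J'}\cap L$ for some $J'\subseteq J$. The set $\cF^\circ:=\{\eta\neq0:\cF(\eta)=\cF\}$ is open in $\cF$ and defined over $F$. Indeed, it is obtained by removing $0$ and the closed sets $L\cF_1$, for $\cF_1$ standard of smaller dimension. For $v\in W_J$ minimal in $W_{J'}v$ consider the $F$-morphism
$$
U_v\times\cF^\circ\longrightarrow V^*,\qquad(n,\eta)\longmapsto(vn)^{-1}\eta.
$$
It is injective on $\overline{F}$-points, because the image determines the face $(vn)^{-1}\cF$. The images of these finitely many morphisms cover $V^*-\{0\}$.

In characteristic zero the inverse of an injective morphism is regular, and defined over $F$, on each piece of a finite stratification of the image. So for $0\neq\xi\in V^*(F)$ we obtain $\gamma_\xi=vn\in L(F)$ such that $\gamma_\xi\cF(\xi)=\cF$ is standard. The entries of $\gamma_\xi$ and of its inverse are values at $\xi$ of finitely many fixed rational functions. This gives the height bound. We set $J_\xi:=J'$.

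Let $\nu_\alpha\in X_*(T)$ pair positively with $\alpha$ and trivially with the other simple roots. Its weights on $V$ are nonnegative, and the image of $N^i\cap N_P$ is the part of positive weight. This part is nonzero. To see this, let $\gamma$ be the highest root of $V$. Its support contains a neighbor of the connected set $J$. If the support did not contain $J$, some $\beta\in J$ outside it would be adjacent to it, and then $\langle\gamma,\beta^\vee\rangle<0$, which is absurd.

Now let $x\in\Sigma_\xi$. Then $x\xi$ has weight $0$ for $\nu_\alpha$, so $x\xi\in\cF_{\nu_\alpha}\neq V^*$. Consequently $x\gamma_\xi^{-1}\cF\subseteq\cF_{\nu_\alpha}$. In particular $\cF\neq V^*$, and $J_\xi\neq J$ because $V^*$ is irreducible. Write
$$
x\gamma_\xi^{-1}\in(P\cap L)(F)\,\sigma\,(P_{J_\xi}\cap L)(F),\qquad\sigma\in W_J.
$$
We may choose $\sigma$ so that $\nu:=\sigma^{-1}\nu_\alpha$ satisfies $\langle\beta,\nu\rangle\geq0$ for $\beta\in J_\xi$. We have $\cF\subseteq\cF_\nu$. If $\beta\in J-J_\xi$, the root group of $-\beta$ does not preserve $\cF$. So $\cF$ has a weight $\kappa$ such that $\kappa-\beta$ is a weight of $V^*$. As $\kappa$ maximizes $\nu$, we get $\langle\beta,\nu\rangle\geq0$ for these $\beta$ too. Thus $\nu$ is dominant for $L$. Hence $\nu=\nu_\alpha$ and $\sigma\in W_{J-\{\alpha\}}$, as required.
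\end{proof}

\subsection{Continuation of the nonconstant part}

\begin{prop}\label{prop:step}
Assume that $w(J')$ is tame for all $J'\subsetneq J$. Then
\begin{equation}\label{nonconst}
E_w(\cdot,f_\lambda)-E_w(\cdot,f_\lambda)_N
\end{equation}
has a meromorphic continuation. Suppose that $d$ is holomorphic near $\lambda_0$ and that $d(\lambda)E_{w(J')}(\cdot,f_\lambda)$ is moderate near $\lambda_0$ for all $J'\subsetneq J$ and $f\in\mathcal{I}$. Then the product of $d(\lambda)$ and \eqref{nonconst} is moderate near $\lambda_0$ for all $f\in\mathcal{I}$.
\end{prop}

\begin{proof}
We omit $f_\lambda$ from the notation and start in the range of convergence. Fourier expansion on each $[V_i]$ gives
\begin{equation}\label{expansion}
E_w-(E_w)_N=\sum_{i=0}^{r-1}\ \sum_{0\neq\xi\in V_i^*(F)}(E_w)_\xi.
\end{equation}
By Proposition \ref{prop:RS},
\begin{equation}\label{fibration}
E_w(g)=\sum_{x\in(P\cap L)(F)\backslash L(F)}E_u(xg).
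\end{equation}
The function $E_u$ is left $N_P(\A)$-invariant. So the $\xi$-coefficient $(E_u)_{x\xi}(xg)$ of a summand vanishes unless $x\in\Sigma_\xi$. Thus $(E_w)_\xi=0$ if $\Sigma_\xi$ is empty. Otherwise, the terms of \eqref{fibration} indexed by the set on the right in Lemma \ref{lem:face} add up to $E_{w(J_\xi)}(\gamma_\xi g)$. Therefore
\begin{equation}\label{key}
(E_w)_\xi(g)=(E_{w(J_\xi)})_{\gamma_\xi\xi}(\gamma_\xi g).
\end{equation}
This continues every term of \eqref{expansion}, with a denominator that does not depend on $\xi$. It remains to prove that the continued series converges.

Put $\phi_\xi:=d(\lambda)(E_w)_\xi$ for $\lambda$ near $\lambda_0$, and let $g\in\mathfrak{S}$. The function $\phi_\xi$ transforms on the left by $\psi\circ\xi$, and it is right invariant under a fixed open subgroup of $G(\A^\infty)$. The finite part of $g$ lies in a compact set. Hence $\phi_\xi(g)=0$ unless $\xi$ lies in a fixed lattice $\Lambda$. By \eqref{key}, \eqref{heights} and Lemmas \ref{lem:deriv} and \ref{lem:face}, there is a constant $b$, independent of $X$, such that
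$$
|R(X)\phi_\xi(g)|\ll_X(1+|\xi|)^be^{b|H(g)|}\qquad(\xi\in\Lambda,\ g\in\mathfrak{S}).
$$

For $Z\in\operatorname{Lie}N^i(F_\infty)$, the derivative of $\phi_\xi$ at $g$ in the direction $\operatorname{Ad}(g_\infty^{-1})Z$ equals $\phi_\xi(g)$ times the derivative of $\psi\circ\xi$ along $Z$. Applying this $m$ times gives
$$
|\phi_\xi(g)|\ll_m(1+|\xi|)^{b-m}e^{b_m|H(g)|}
$$
for some $b_m$. Take $m>b+\operatorname{rank}_\ZZ\Lambda$. Then $\sum_\xi\phi_\xi$ converges locally uniformly in $(\lambda,g)$ and is $O(e^{b_m|H(g)|})$ on $\mathfrak{S}$. Since $\Omega$ may be enlarged at will, the convergence is locally uniform on $G(\A)$. The sum \eqref{expansion} is left $B(F)$-invariant by analytic continuation, so the bound holds on all of $G(\A)$.
\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:deg}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1) and (3)]
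We argue by induction on $\ell(w)$, the case $w=1$ being trivial. Let $J$ be as in Proposition \ref{prop:RS} and put $I=J\cup J^\perp$. The elements $w(J')$ with $J'\subsetneq J$ are tame by induction. So by Proposition \ref{prop:step} it suffices to treat the constant term along $N=N_I$, which is computed in Lemma \ref{lem:CT}.

Since $Y_wP_J=Y_w$, each $w_v$ has the form $w_Jx$ with $x\in W_{J^\perp}$. We have $X_{w_v}\cong X_{w_J}\times X_x$, and similarly for $\widehat{G}$. Hence $x\in\Wsm$ and $\ell(x)<\ell(w)$, so $x$ is tame. By Lemma \ref{lem:prod} the element $w_v$ is tame. Together with Theorem \ref{thm:Langlands} this proves (1).

For $S\subseteq\Delta$ let $d_S(\lambda)$ be the product of $\theta(\langle\lambda,\gamma^\vee\rangle)$ over the positive roots of $M_S$. The function $\theta$ is entire, and $\theta(s)\zeta^*(s)/\zeta^*(s+1)=-\theta(-s)$. The Gindikin--Karpelevich formula therefore reads
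\begin{equation}\label{GKglobal}
d_S(\lambda)M(\sigma,\lambda)1=\pm d_S(\sigma\lambda)\qquad(\sigma\in W_S).
\end{equation}
We claim that $d_S(\lambda)E_w(\cdot,1_\lambda)$ is moderate near every point whenever $w\in W_S\cap\Wsm$.

By \eqref{GKglobal} the constant term of $d_J(\lambda)E_{w_J}(\cdot,1_\lambda)$ along $U$ is entire. The singularities of a Borel Eisenstein series are those of this constant term \cite[I.4.10, IV.1.9]{MW}. So $d_J(\lambda)E_{w_J}(\cdot,1_\lambda)$ is entire, and it is moderate by the maximum principle.

Now repeat the induction with $\mathcal{I}=\CC\cdot1$. Proposition \ref{prop:step} applies with $d=d_S$. In the constant term we have $J\subseteq S$, $v\in W_S$ and $x\in W_{S\cap J^\perp}$. Since $d_Jd_{S\cap J^\perp}$ divides $d_S$, the claim follows from \eqref{GKglobal} and \eqref{product}. The case $S=\Delta$ is (3).
\end{proof}

The functional equations come from a standard estimate that does not need smoothness. Given $I\subseteq\Delta$, write $\lambda=\mu+\nu$, where $\mu$ is in the span of $I$ and $\langle\nu,\beta^\vee\rangle=0$ for $\beta\in I$. Then
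$$
E_{w_I}(g,f_\lambda)=e^{\langle\nu,H(g)\rangle}E_{w_I}(g,f_\mu).
$$
Let $\mathcal{B}$ be a $W_I$-stable ball in the space of $\mu$. By Theorem \ref{thm:Langlands} there are a nonzero polynomial $d$ and a constant $a$ with $d(\mu)E_{w_I}(g,f_\mu)\ll_f e^{a|H(g)|}$ for $\mu\in\mathcal{B}$ and $f\in\mathcal{I}$.

\begin{prop}\label{prop:partial}
Let $Y\subseteq G(F)$ be stable under left multiplication by $P_I(F)$. There is a constant $c$, depending on $\mathcal{B}$ and $\mathcal{I}$, such that
\begin{equation}\label{stages}
\sum_{\gamma\in P_I(F)\backslash Y}d(\mu)E_{w_I}(\gamma g,f_{\mu+\nu})
\end{equation}
converges absolutely and locally uniformly when $\mu\in\mathcal{B}$ and $\re\langle\nu,\beta^\vee\rangle>c$ for all $\beta\in\Delta-I$.
\end{prop}

\begin{proof}
Let $g$ lie in a compact set and write $H(\gamma g)=H(g)-\sum_{\beta\in\Delta}h_\beta\beta^\vee$. Up to bounded terms the $h_\beta$ are logarithmic heights of rational points, so they are bounded below. By reduction theory for $M_I$ we can choose the representatives $\gamma$ so that $\langle\beta,H(\gamma g)\rangle$ is bounded below for $\beta\in I$. The inverse of the Cartan matrix of $I$ has nonnegative entries. It follows that
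$$
|H(\gamma g)|\ll1+\sum_{\beta\notin I}|h_\beta|.
$$
For large $c$ the series is therefore dominated by a multiple of the convergent degenerate Eisenstein series $\sum_{P_I(F)\backslash G(F)}e^{\langle\nu',H(\gamma g)\rangle}$, with $\nu'$ sufficiently positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Take $I=D(w)$, $Y=Y_w(F)$ and $\mathcal{B}$ large. The domain in Proposition \ref{prop:partial} is convex and $W_I$-stable, and it meets the range of convergence of \eqref{SE}. So \eqref{stages} equals $d(\mu)E_w(g,f_\lambda)$ throughout this domain. Apply the functional equation of Theorem \ref{thm:Langlands} to each term, and then continue analytically.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deg}]
Let $P=P_I$, so that $I\subseteq D(w)$, and let $\rho_I$ be the half sum of the positive roots of $M_I$. The section has the form $f_{\nu-\rho_I}$ for a left $G_I(\A)$-invariant $f\in I(\chi)$, with $\nu$ in the role of $s$. We have $E_{w_I}(g,f_\lambda)=f(g)E_{w_I}(g,1_\lambda)$.

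The iterated residue of the spherical Eisenstein series of $M_I$ along the hyperplanes $\langle\mu,\beta^\vee\rangle=1$, $\beta\in I$, is a nonzero constant \cite{Lan}. So the iterated residue of $E_{w_I}(g,f_{\mu+\nu})$ is a nonzero constant times $f_{\nu-\rho_I}(g)$. By Proposition \ref{prop:partial} we may take residues term by term when $\nu$ is sufficiently positive. Thus the series in the corollary is a constant multiple of an iterated residue of $E_w(g,f_{\mu+\nu})$. This is meromorphic in $\nu$ by Theorem \ref{thm:main}(1).
\end{proof}

\section{Local integrals attached to singular permutations}\label{sec:local}

From now on $G=\GL_n$ and $B$ is the group of upper triangular matrices. In this section $v$ is a finite place at which $\psi_v$ has conductor $\OO:=\OO_{F_v}$, and $q$ is the order of the residue field. We identify groups with their $F_v$-points, write $\psi$ for $\psi_v$, and give $\OO$ volume $1$. Let $e_{ij}$ be the matrix units. For $\lambda\in\CC^n$ the spherical section is
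$$
f^\circ_\lambda(tuk):=\prod_i|t_i|^{\lambda_i+(n+1-2i)/2}\qquad(t\in T,\ u\in U,\ k\in\GL_n(\OO)).
$$
We put $c(s):=(1-q^{-1-s})/(1-q^{-s})$.

\subsection{Marked words}
Let $\pi=\pi_1\cdots\pi_n$ be a word whose letters are distinct integers. Only their relative order matters. An \emph{inversion} is a pair of letters $(\pi_i,\pi_j)$ with $i<j$ and $\pi_i>\pi_j$. Let $N_\pi\leq\overline{U}$ be the subgroup in which $x_{ji}=0$ for $i<j$ unless $(\pi_i,\pi_j)$ is an inversion.

A \textbf{marking} of $\pi$ is a set $\Gamma$ of inversions $(\pi_i,\pi_j)$, none of which admits an index $l$ with $i<l<j$ and $\pi_i>\pi_l>\pi_j$. It defines a character of $N_\pi$, locally and globally, by
$$
\psi_\Gamma(x):=\psi\Big(\sum_{(\pi_i,\pi_j)\in\Gamma}x_{ji}\Big).
$$
Set
$$
Z_{\pi,\Gamma}(\lambda):=\int_{N_\pi}f^\circ_\lambda(x)\psi_\Gamma(x)\,dx.
$$
By the Gindikin--Karpelevich formula this converges absolutely on the convex set $\mathcal{C}_\pi$ where $\re(\lambda_i-\lambda_j)>0$ for all inversions $(\pi_i,\pi_j)$. The same formula gives
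\begin{equation}\label{near1}
|Z_{\pi,\Gamma}(\lambda)-1|\leq\prod_{\text{inversions}}c(\re(\lambda_i-\lambda_j))-1.
\end{equation}

For $r>0$ consider the connected open set
$$
\cU_{n,r}:=\{\lambda\in\CC^n:|\re\lambda_i|<r\text{ for all }i,\text{ and }q^{\lambda_i-\lambda_j}\notin\{1,q\}\text{ for }i\neq j\}.
$$
We say that $Z_{\pi,\Gamma}$ is \emph{invertible} on $\cU_{n,r}$ if there is a holomorphic function $h$ on $\cU_{n,r}$ with $hZ_{\pi,\Gamma}=1$ on $\cU_{n,r}\cap\mathcal{C}_\pi$. This intersection is connected, so it is enough to check the identity on a nonempty open subset. We call $(\pi,\Gamma)$ \textbf{obstructed} if there is an $r$ such that $Z_{\pi,\Gamma}$ fails to be invertible on $\cU_{n,r}$ for infinitely many $v$.

\begin{lem}\label{lem:moves}
Let $\Gamma$ be a marking of $\pi$. Let $\pi'$ be obtained from $\pi$ by one of the following moves:
\begin{enumerate}
\item[(a)] interchanging two adjacent letters that form an inversion not in $\Gamma$;
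\item[(b)] deleting the first or the last letter, provided that it does not occur in $\Gamma$.
\end{enumerate}
Then $\Gamma$ is a marking of $\pi'$. If $(\pi',\Gamma)$ is obstructed, then so is $(\pi,\Gamma)$.
\end{lem}

\begin{proof}
The moves create no inversions, which gives the first assertion.

In case (a) let the letters have positions $i$ and $i+1$. Then $N_\pi=\{1+te_{i+1,i}\}\cdot s_iN_{\pi'}s_i$. Integrating over $t$ first gives
$$
Z_{\pi,\Gamma}(\lambda)=c(\lambda_i-\lambda_{i+1})Z_{\pi',\Gamma}(s_i\lambda).
$$
The set $\cU_{n,r}$ is $s_i$-stable and $c(\lambda_i-\lambda_{i+1})$ is holomorphic on it. So if $Z_{\pi,\Gamma}$ is invertible on $\cU_{n,r}$, then so is $Z_{\pi',\Gamma}$.

In case (b) suppose that the last letter is deleted, and write $\lambda=(\lambda',\lambda_n)$. The function $f_\lambda^\circ(x)$ depends on $\lambda_n$ through the factor $q^{m\lambda_n}$, where $q^m\geq1$ is the sup norm of the last row of $x$. So $Z_{\pi,\Gamma}$ is a power series in $q^{\lambda_n}$. Its constant term is the integral over the $x$ with integral last row, which is $Z_{\pi',\Gamma}(\lambda')$.

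Suppose that $Z_{\pi,\Gamma}$ has an inverse $h$ on $\cU_{n,r+3}$. Then
$$
h'(\lambda'):=\int_0^1h\Big(\lambda',\,-r-2+\frac{2\pi\sqrt{-1}\,t}{\log q}\Big)dt
$$
is holomorphic on $\cU_{n-1,r}$. Let $\re\lambda'$ lie in a small neighborhood of a fixed strictly dominant point with $|\re\lambda_i'|<r$. If $q$ is large in terms of $n$ and $r$, then \eqref{near1} shows that $Z_{\pi,\Gamma}$ has no zero in the disc $|q^{\lambda_n}|\leq q^{-r-2}$. The mean value property gives $h'(\lambda')=1/Z_{\pi',\Gamma}(\lambda')$. Hence $Z_{\pi',\Gamma}$ is invertible on $\cU_{n-1,r}$.

The first letter is handled in the same way. Now $Z_{\pi,\Gamma}$ is a power series in $q^{-\lambda_1}$, and the first column of $x^{-1}$ takes the place of the last row of $x$.
\end{proof}

\subsection{Two families of integrals}
For $n\geq4$ consider the following marked words. In each case we also specify an affine function $\mu$ of $\lambda$ and a standard Levi subgroup $M$.
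\begin{enumerate}
\item[(I)] $\pi=n\,2\,3\cdots(n-1)\,1$ and $\psi_\Gamma(x)=\psi(x_{21}+x_{n,n-1})$. Here
$$
\mu:=\lambda_1+\lambda_2-\lambda_{n-1}-\lambda_n+n-3,\qquad M:=\GL_2\times\GL_1^{n-4}\times\GL_2.
$$
\item[(II)] $\pi=(n-1)\,n\,(n-2)(n-3)\cdots3\,1\,2$ and $\psi_\Gamma(x)=\psi(\sum_{i=3}^{n-1}x_{i,i-1})$. Here
$$
\mu:=\lambda_1-\lambda_n+1,\qquad M:=\GL_1\times\GL_{n-2}\times\GL_1.
$$
\end{enumerate}
For $n=4$ the words are $4231$ and $3412$. In case (I) the free entries of $N_\pi$ are those of the first column and the last row. In case (II) the group $N_\pi$ is defined in $\overline{U}$ by $x_{21}=x_{n,n-1}=0$.

\begin{prop}\label{prop:base}
In both cases
$$
Z_{\pi,\Gamma}(\lambda)=\frac{1-q^{-1-\mu}}{1-q^{-\mu}}\prod_{\gamma}\big(1-q^{-1-\langle\lambda,\gamma^\vee\rangle}\big),
$$
where $\gamma$ runs over the positive roots of $M$. In particular $(\pi,\Gamma)$ is obstructed.
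\end{prop}

\begin{proof}
The right hand side vanishes on the hyperplane $\mu=-1$, which meets $\cU_{n,n}$ for every $v$. So the formula implies the last assertion. To prove the formula we may assume that $\re\lambda$ is strictly dominant. All the integrals below then converge absolutely.

We use the following observation. Let $\phi$ be right $\GL_n(\OO)$-invariant, and suppose that it transforms on the left by a character $\eta$ of a subgroup $C$. Then
\begin{equation}\label{vanish}
\phi(y)=0\ \text{ if }\ yky^{-1}\in C\ \text{ and }\ \eta(yky^{-1})\neq1\ \text{ for some }k\in\GL_n(\OO).
\end{equation}

\emph{Step 1: auxiliary groups.} We define unipotent groups $C$, $Y$ and $Y'$ by listing their free off-diagonal entries:
$$
\begin{array}{c|l|l}
 &\text{case (I)}&\text{case (II)}\\ \hline
C&(i,j):\ i\in\{2,n\},\ j\notin\{2,n\}&(i,j):\ 3\leq i\leq n-1,\ j<i\text{ or }j=n\\
Y&(j,1):\ 3\leq j\leq n-1&(n,j):\ 2\leq j\leq n-2\\
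Y'&(n,j):\ j\leq n-2,\ j\neq2&(j,1):\ 3\leq j\leq n-1
\end{array}
$$
We write $y_j$ for the coordinates on $Y$ and $Y'$. The formula for $\psi_\Gamma$ defines a character of $C$ that is trivial on $C\cap U$, and we keep the same name for it.

Define $\iota:\SL_2\to\GL_n$ as follows. In case (I), $\SL_2$ acts simultaneously on the coordinate pairs $(1,n-1)$ and $(2,n)$. In case (II), it acts on the pair $(1,n)$. Then $\iota$ maps upper triangular matrices into $B$, and its image normalizes $C$ and fixes $\psi_\Gamma$. In case (I) the last point holds because $x_{21}+x_{n,n-1}$ is the trace of the block with rows $(2,n)$ and columns $(1,n-1)$.

Put $C^-:=C\cap\overline{U}$ and $\iota_t:=\iota\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$. The map $(x,t,y)\mapsto x\iota_ty$ is a measure preserving bijection $C^-\times F_v\times Y\to N_\pi$, and $\psi_\Gamma(x\iota_ty)=\psi_\Gamma(x)$. Hence
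\begin{equation}\label{unfold}
Z_{\pi,\Gamma}(\lambda)=\int_{F_v}\int_Y\phi(\iota_ty)\,dy\,dt,\qquad\phi(g):=\int_{C^-}f^\circ_\lambda(xg)\psi_\Gamma(x)\,dx.
\end{equation}
The integral defining $\phi$ is an integral over $(C\cap U)\backslash C$. So $\phi$ transforms on the left under $C$ by $\overline{\psi}_\Gamma$, and so does $g\mapsto\phi(\iota_tg)$.

\emph{Step 2: the integral over $Y$.} We claim that $\phi(\iota_ty)=0$ unless $y\in Y(\OO)$. Let $s\in\OO$. In case (I),
$$
y(1+se_{2j})y^{-1}=1+se_{2j}-sy_je_{21}\in C.
$$
In case (II), let $j$ be the largest index with $y_j\notin\OO$. By right invariance we may assume that $y_l=0$ for $l>j$. Then
$$
y(1+se_{j+1,n})y^{-1}=1+se_{j+1,n}-s\sum_{l\leq j}y_le_{j+1,l}\in C.
$$
In both cases the value of $\psi_\Gamma$ is $\psi(-sy_j)$, so \eqref{vanish} proves the claim. Thus $Z_{\pi,\Gamma}(\lambda)=\int_{F_v}\phi(\iota_t)\,dt$.

\emph{Step 3: the integral over $t$.} The image under $\iota$ of the upper unipotent subgroup lies in $U$ and normalizes both $C$ and $C\cap U$. So $\phi$ is left invariant under it. Let $\tau=\iota(\operatorname{diag}(a,a^{-1}))$. Left translation by $\tau$ multiplies $f^\circ_\lambda$ by
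$$
|a|^{\lambda_1+\lambda_2-\lambda_{n-1}-\lambda_n+2n-4}\ \text{ in case (I)},\qquad|a|^{\lambda_1-\lambda_n+n-1}\ \text{ in case (II)}.
$$
The map $x\mapsto\tau^{-1}x\tau$ multiplies the measure on $C^-$ by $|a|^{n-2}$ in case (I) and by $|a|^{n-3}$ in case (II). Therefore $\phi(\tau g)=|a|^{\mu+1}\phi(g)$ in both cases. So $\phi\circ\iota$ is a spherical section for $\SL_2$ with parameter $\mu$, and
$$
Z_{\pi,\Gamma}(\lambda)=c(\mu)\phi(1).
$$

\emph{Step 4: the value $\phi(1)$.} Let $\overline{U}_M:=\overline{U}\cap M$, and let $N_M$ be the unipotent radical of $MB$. We have $C^-=\overline{U}_MY'$, so
$$
\phi(1)=\int_{Y'}\mathcal{W}(y)\,dy,\qquad\mathcal{W}(g):=\int_{\overline{U}_M}f^\circ_\lambda(xg)\psi_\Gamma(x)\,dx.
$$
The function $\mathcal{W}$ transforms on the left under $N_M\overline{U}_M$ by $\overline{\psi}_\Gamma$, extended trivially to $N_M$. In case (I),
$$
y(1+se_{j,n-1})y^{-1}=1+se_{j,n-1}+sy_je_{n,n-1}.
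$$
In case (II), let $j$ be the smallest index with $y_j\notin\OO$, and assume as we may that $y_l=0$ for $l<j$. Then
$$
y(1+se_{1,j-1})y^{-1}=1+se_{1,j-1}+s\sum_{l\geq j}y_le_{l,j-1}.
$$
Both matrices lie in $N_M\overline{U}_M$, and $\psi_\Gamma$ takes the value $\psi(sy_j)$ on them. By \eqref{vanish} we get $\phi(1)=\mathcal{W}(1)$. Finally, $\psi_\Gamma$ is an unramified generic character of $\overline{U}_M$. By the Casselman--Shalika formula \cite[Theorem 5.4]{CS}, $\mathcal{W}(1)$ is the product over $\gamma$ in the statement.
\end{proof}

\subsection{Arbitrary singular permutations}

\begin{prop}\label{prop:obstructed}
Every word $\pi$ containing the pattern $3412$ or $4231$ has an obstructed marking.
\end{prop}

\begin{proof}
We use induction on the length $n$, and take the letters to be $1,\dots,n$. Call the first, last, smallest and largest letters \emph{extreme}.

Suppose that deleting some extreme letter leaves a word $\pi'$ that contains one of the two patterns. An obstructed marking $\Gamma$ of $\pi'$ is also a marking of $\pi$, because an extreme letter cannot lie between two others in both position and value. By moves (a) the smallest letter can be carried to the front, or the largest to the end, whichever is to be deleted. So $\pi'$ is obtained from $\pi$ by the moves of Lemma \ref{lem:moves}, and $(\pi,\Gamma)$ is obstructed.

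We may therefore assume that every occurrence of either pattern contains all the extreme letters.

\emph{Case 1: $\pi$ contains $4231$.} Then $\pi=n\,\sigma\,1$, and the word $\sigma$ is not decreasing. It avoids $231$, since otherwise $n\sigma$ would contain $4231$. Likewise it avoids $312$, since otherwise $\sigma1$ would contain $4231$.

Let $d$ and $d'$ be the first and last letters of $\sigma$. We claim that $d<d'$. Choose letters $x<y$ of $\sigma$ with $x$ to the left of $y$. Since $\sigma$ avoids $231$, we have $x<d'$. If $d>d'$, then $d,x,d'$ is an occurrence of $312$. This proves the claim.

Mark $(n,d)$ and $(d',1)$. By moves (a) we first sort $\sigma$ into increasing order. We then carry $n$ to the right past the letters of $\sigma$ smaller than $d$, and carry $1$ to the left past those larger than $d'$. Moves (b) now leave $n\,d\,(d+1)\cdots d'\,1$, which is of type (I).

\emph{Case 2: $\pi$ contains $3412$.} Then $\pi=a\,A\,n\,D\,1\,A'\,b$ for letters $b<a$ and possibly empty words $A$, $D$, $A'$. Each of the following would be an occurrence that omits an extreme letter:
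\begin{itemize}
\item $x,n,1,b$, if $x\in A$ and $x>a$;
\item $a,n,1,x$, if $x\in A'$ and $x<b$;
\item $a,x,1,b$, if $x\in D$ and $x>a$;
\item $a,n,x,b$, if $x\in D$ and $x<b$;
\item $a,x,y,b$, if $b<x<y<a$ and $x$ precedes $y$ in $D$.
\end{itemize}
So the letters of $A$ are smaller than $a$, those of $A'$ are larger than $b$, and $D$ is decreasing with letters between $b$ and $a$. Mark all pairs of adjacent letters in $n\,D\,1$. By moves (a) carry $a$ to the right past $A$ and $b$ to the left past $A'$. Moves (b) now leave $a\,n\,D\,1\,b$, which is of type (II).

In both cases Proposition \ref{prop:base} and Lemma \ref{lem:moves} complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:GLn}}\label{sec:converse}

We first record a consequence of Cramer's rule. It holds for $I(\chi)$ and, with the same proof, for each local factor $I(\chi_v)$.

\begin{lem}\label{lem:generate}
Let $f,f'\in I(\chi)$ with $f\neq0$, and assume that the representation $R_{\lambda_0}$ on $I(\chi)$ is irreducible. Then
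$$
f'=\sum_{i=1}^m a_i(\lambda)R_\lambda(h_i)f
$$
for some test functions $h_i$ and some meromorphic functions $a_i$ on $\CC^n$ that are holomorphic at $\lambda_0$.
\end{lem}

\begin{proof}
Choose $\mathcal{I}$ containing $f$ and $f'$. By irreducibility we can choose the $h_i$ so that the vectors $R_\lambda(h_i)f$ lie in $\mathcal{I}$ for all $\lambda$ and form a basis of $\mathcal{I}$ when $\lambda=\lambda_0$. Now solve for the $a_i$.
\end{proof}

At a finite place the principal series induced from $\eta_1,\dots,\eta_n$ is irreducible unless $\eta_i\eta_j^{-1}=|\cdot|$ for some $i,j$ \cite[Theorem 4.2]{BZ}. At an infinite place it is irreducible if the $\eta_i$ are unitary and distinct \cite{Bru}. In particular $R_{\lambda_0}$ is irreducible on $I(\chi)$ for generic imaginary $\lambda_0$.

\begin{proof}[Proof of Theorem \ref{thm:GLn}]
By Theorem \ref{thm:main} and \cite{LS} it remains to show that (1) implies (3). Assume that (1) holds and that $w$ contains one of the two patterns. By Lemma \ref{lem:generate} and \eqref{Hecke}, the series $E_w(\cdot,f_\lambda)$ then has a meromorphic continuation for \emph{every} $f\in I(\chi)$.

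Represent $w$ by its permutation matrix, and let $\pi=w^{-1}(1)\cdots w^{-1}(n)$. Then $N_\pi=wU_ww^{-1}$. Both patterns are involutions, so $\pi$ contains one of them. By Proposition \ref{prop:obstructed} we may fix an obstructed marking $\Gamma$ of $\pi$. The function
$$
\mathcal{Z}(\lambda,f):=\int_{[N_\pi]}E_w(w^{-1}xw,f_\lambda)\psi_\Gamma(x)\,dx
$$
is meromorphic on $\CC^n$. It is holomorphic wherever $E_w(\cdot,f_\lambda)$ is.

\emph{An Eulerian choice of $f$.} For a finite place $v$ let $K_v'$ be a sufficiently small principal congruence subgroup. Let $f'_v\in I(\chi_v)$ be supported on $B(F_v)wK'_v$ and equal to $1$ on $wK'_v$. Its support lies in $B\overline{U}w$. The $T$-orbit closure of any point of $B\backslash B\overline{U}w$ contains $w$, so this open set meets no Schubert variety properly contained in $X_w$. Hence $f'_v$ vanishes on $Y_w(F_v)-BwB(F_v)$. Moreover
$$
\int_{N_\pi(F_v)}f'_{v,\lambda}(xw)\psi_\Gamma(x)\,dx=\operatorname{vol}(N_\pi(F_v)\cap K'_v)=:\kappa_v>0.
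$$

Let $S$ be a finite set of places containing the infinite places, the places where $\chi$ or $\psi$ is ramified, and at least one finite place. We take $f=\otimes_vf_v$ as follows. For finite $v\in S$ let $f_v=f'_v$. For $v\notin S$ let $f_v$ be the normalized spherical vector. For infinite $v$ choose $f_v$ so that its local integral is not identically zero, which is possible because $K_v$-finite vectors are dense. Only the open cell contributes to $E_w(w^{-1}xw,f_\lambda)$ for $x\in N_\pi(\A)$. So in the range of convergence
\begin{equation}\label{Euler}
\mathcal{Z}(\lambda,f)=\int_{N_\pi(\A)}f_\lambda(xw)\psi_\Gamma(x)\,dx=\mathcal{Z}_S(\lambda)\prod_{v\notin S}Z_{\pi,\Gamma,v}(\lambda+\tau_v).
\end{equation}
Here $\mathcal{Z}_S$ is the integral at the places in $S$, and $\tau_v\in\sqrt{-1}\,\RR^n$ is the parameter of $\chi_v$. By \eqref{near1} the function $\mathcal{Z}(\cdot,f)$ is not identically zero.

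Let $\mathcal{D}\subset\CC^n$ be the complement of the open set on which $E_w(\cdot,f_\lambda)$ is holomorphic and $\mathcal{Z}(\lambda,f)\neq0$. It is closed, and it is locally contained in the zero set of a nonzero holomorphic function. Therefore
\begin{equation}\label{thin}
\mathcal{D}\text{ contains no set of the form }\sigma+\sqrt{-1}\,\RR^n.
\end{equation}

\emph{Changing one local vector.} For $v\notin S$ let $f^{(v)}$ be obtained from $f$ by replacing $f_v$ with $f'_v$. Put
$$
h_v(\lambda):=\frac{\mathcal{Z}(\lambda,f^{(v)})}{\kappa_v\mathcal{Z}(\lambda,f)}.
$$
By \eqref{Euler} and its analogue for $f^{(v)}$, this meromorphic function continues $1/Z_{\pi,\Gamma,v}(\lambda+\tau_v)$. In particular it is periodic under the lattice
$$
\Lambda_v:=\{\lambda\in\CC^n:q_v^{\lambda_i}=1\text{ for all }i\}.
$$

Let $r$ be as in the definition of an obstructed marking, and let $\cU_v:=\cU_{n,r}-\tau_v$. This set is $\Lambda_v$-stable. If $\lambda_0\in\cU_v$, the local representation at $v$ is irreducible at $\lambda_0$. The local form of Lemma \ref{lem:generate} and \eqref{Hecke} then give
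$$
E_w(\cdot,f^{(v)}_\lambda)=\sum_ia_i(\lambda)R(h_i)E_w(\cdot,f_\lambda),
$$
with each $a_i$ holomorphic at $\lambda_0$. It follows that $h_v$ is holomorphic on $\cU_v-\mathcal{D}$.

Since $(\pi,\Gamma)$ is obstructed, $h_v$ has a singular point $\lambda_v\in\cU_v$ for infinitely many $v$. By periodicity
$$
\lambda_v+\Lambda_v\subseteq\mathcal{D}.
$$
The real parts of the $\lambda_v$ are bounded, so along a subsequence they converge to some $\sigma\in\RR^n$. The mesh of $\Lambda_v$ tends to $0$ because $q_v\to\infty$. As $\mathcal{D}$ is closed, it contains $\sigma+\sqrt{-1}\,\RR^n$. This contradicts \eqref{thin}.
\end{proof}

\begin{rem}
Theorem \ref{thm:GLn} is unchanged if the denominator $d(\lambda)$ in \S\ref{ssec:def} is allowed to depend on a compact set containing $g$. Indeed, choose a relatively compact open set $\Omega_0$ with $G(\A)=B(F)\Omega_0G(F_\infty)^\circ$, and let $d$ be a denominator on $\Omega_0$. Suppose that $dE_w$ had a polar hypersurface on $\Omega_0\Omega_1$, for some connected relatively compact open neighborhood $\Omega_1$ of $1$ in $G(F_\infty)$. Consider its leading Laurent coefficient at a generic point of that hypersurface. Like $E_w$, it satisfies an elliptic equation built from the Casimir elements of $G(F_\infty)$ and $K_\infty$, so it is real analytic in $g_\infty$. It vanishes on $\Omega_0$, hence on $\Omega_0\Omega_1$, which is a contradiction. So $d$ is a denominator for all $g$.
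\end{rem}

\end{document}
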